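\documentclass[11pt,letterpaper]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbf{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\barc}{\mathrm{barc}}
\newcommand{\dB}{d_{\mathrm{B}}}
\newcommand{\dE}{d_{\mathrm{E}}}
\newcommand{\dF}{d_{\mathrm{I}}^{\mathrm{F}}}
\newcommand{\dG}{d_{\mathrm{I}}^{\mathrm{dynG}}}
\newcommand{\dM}{d_{\mathrm{I}}^{\mathrm{dynM}}}

\title{Matching Persistent Clusters in Dynamic Data via a Single Join}
\author{Claude}
\date{Autonomous unpublished manuscript}

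\begin{document}
\maketitle

\begin{abstract}
The clusters of a time-varying network form a \emph{formigram}, a partition that changes with time, and a formigram is summarized by its zigzag barcode. Kim and M\'emoli proved that this summary is stable: the bottleneck distance between barcodes is at most twice the interleaving distance between formigrams. Their proof rests on the algebraic stability theorem for block decomposable modules.

We give a short proof, with the same optimal constant, by counting blocks of partitions. The join of one formigram with a time shift of the other has long bars that share their left endpoints with bars of the first and their right endpoints with bars of the shifted second. Sorting bars by length then produces the matching. The only outside result used is the decomposition theorem that defines the barcode. We also include short proofs of the main properties of the maximal group diagram and the persistence clustergram.
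\end{abstract}

\section{Introduction}

As animals, robots or mobile devices move, their clusters merge and split. A basic task in the analysis of such data is to summarize these events in a way that tolerates noise. Buchin et al.\ \cite{Buchin} record them in the \emph{trajectory grouping structure}. Kim and M\'emoli \cite{KM} recast this structure as a \emph{formigram}, and attach to it a zigzag barcode and two finer diagrams obtained by M\"obius inversion. Their stability theorem states that the formigrams $\theta_X,\theta_Y$ of dynamic graphs $\G_X,\G_Y$ satisfy
\begin{equation}\label{eq:main}
\dB\bigl(\barc(\theta_X),\barc(\theta_Y)\bigr)\ \le\ 2\,\dF(\theta_X,\theta_Y)\ \le\ 2\,\dG(\G_X,\G_Y),
\end{equation}
where the first inequality holds for arbitrary formigrams \cite[Corollary 4.16, Theorem 4.17]{KM}. Stability for dynamic metric spaces follows \cite[Theorem 7.14]{KM}.

The difficulty lies in the first inequality. It is obtained in \cite{KM} by passing to Reeb graphs and quoting the stability theorem for block decomposable two-parameter modules \cite{BL,Bjerkevik}. The proof of that theorem splits an interleaving according to four types of blocks. It uses one-parameter algebraic stability for the half-open bars, and a triangular matrix argument followed by Hall's marriage theorem for the open bars.

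The \textbf{first} goal of this paper is to prove \eqref{eq:main} without these tools. The \textbf{second} is to give a self-contained account of the results of \cite{KM} on M\"obius inversion.

\paragraph{Contributions.}
\begin{itemize}[leftmargin=*,itemsep=0pt]
\item Suppose that $\theta$ and $\theta'$ are $\eps$-interleaved and that all points are present at all times, as happens for dynamic metric spaces. We match their barcodes through the barcode of
\[
\psi(t)=\theta(t)\vee\theta'(t+\eps).
\]
The estimate behind the matching is that merging two blocks lowers the number of blocks by one, and lowers the number of blocks of a join by at most one. See \textbf{Lemma \ref{lem:onesided}} and \textbf{Theorem \ref{thm:dms}}.
\item We allow points to appear and disappear by adding singletons and using the elder rule. This proves \eqref{eq:main} in full, including unbounded lifespans and infinitely many critical times. The matching is explicit, and it moves endpoints by at most $\eps$. See \textbf{Theorem \ref{thm:main}} and \textbf{Corollary \ref{cor:main}}.
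\item We prove that the two diagrams of \cite{KM} are complete invariants, identify them with maximal groups and annotated barcodes, and prove the stability of cluster counts. See \textbf{Theorems \ref{thm:mobius}} and \textbf{\ref{thm:erosion}}.
\end{itemize}

\paragraph{Other related work.}
The plan of passing through an intermediate barcode, fixing one endpoint at a time and matching in sorted order, is due to Bauer and Lesnick \cite{BauerLesnick}. Their intermediate object is the image of a morphism of one-parameter modules. Botnan and Lesnick \cite{BL} extended the plan to zigzag modules and obtained explicit matchings, with the constant $5$ for Reeb graphs. Bjerkevik \cite{Bjerkevik} reached the optimal constant $2$ through Hall's theorem, and a recent proof by Pegoraro, Conforti and Carri\`ere \cite{PCC} also verifies a Hall condition by a triangular matrix. Simple proofs of one-parameter stability are given by G\"ulen and McCleary \cite{GM} and by Moy \cite{Moy}. What we add is the intermediate formigram $\psi$ and the count in Lemma \ref{lem:onesided}, which give the optimal constant by an explicit matching.

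Lemma \ref{lem:count} is a numerical form of the description of zigzag modules by blocks in \cite{BL}. The elder rule is treated in \cite{Curry,CKMW}, and the last step of Section \ref{sec:general} reproves a special case of classical stability \cite{CEH}. Kim, M\'emoli and Stefanou \cite{KMS} use joins to decompose interleavings and to construct geodesics.

\paragraph{Outline.}
Section \ref{sec:prelim} fixes notation. Section \ref{sec:formi} expresses numbers of blocks as numbers of bars. Section \ref{sec:stab} proves \eqref{eq:main}. Section \ref{sec:mobius} treats M\"obius inversion and is not needed for \eqref{eq:main}. Section \ref{sec:dms} treats dynamic metric spaces, and Section \ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}

In this section we recall subpartitions and barcodes. Throughout, $X,Y,Z$ are nonempty finite sets and $\F$ is a field.

\subsection{The lattice of subpartitions}

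A \emph{subpartition} $P$ of $Z$ is a partition of a subset of $Z$. Its members are its \emph{blocks}, and $|P|$ is their number. We write $P\le Q$ if every block of $P$ lies in a block of $Q$. The join $P\vee Q$ is obtained by repeatedly merging overlapping blocks. The meet $P\wedge Q$ consists of the nonempty intersections of a block of $P$ with a block of $Q$.

\begin{lemma}\label{lem:merge}
For a fixed partition $P$ of $Z$, the function $Q\mapsto |Q|-|Q\vee P|$ on partitions of $Z$ is order-reversing.
\end{lemma}
\begin{proof}
Merging two blocks of $Q$ lowers $|Q|$ by one and lowers $|Q\vee P|$ by at most one.
\end{proof}

\subsection{Zigzag modules and their barcodes}

Let $C\subset\R$ be locally finite and unbounded in both directions. The components of $\R\setminus C$ are called \emph{gaps}. A \emph{cell} is a gap or a point of $C$. A \emph{zigzag module} assigns a finite-dimensional vector space to each cell, and a linear map from each gap to each of its two endpoints. If an interval $J$ is a union of cells, its \emph{interval module} is $\F$ on the cells in $J$, with identity maps between them, and zero elsewhere.

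\begin{theorem}[\cite{Gabriel,Botnan,Azumaya}]
Every zigzag module is a direct sum of interval modules, and the multiset of intervals is unique.
\end{theorem}

This multiset is the \emph{barcode}, and its members are \emph{bars}. An endpoint of a bar is \emph{open} if it is finite and does not belong to the bar. The \emph{type} of a bar records which of its two endpoints are open. An infinite endpoint is considered to be within $\eps$ of itself only.

A \emph{matching} between barcodes is a partial bijection. The \emph{bottleneck distance} $\dB$ is the infimum of those $\delta$ for which some matching moves endpoints by at most $\delta$ and matches every bar longer than $2\delta$.

\section{From formigrams to zigzag barcodes by counting}\label{sec:formi}

In this section we recall the objects of \cite{KM} and relate their blocks to their bars.

\subsection{Formigrams and dynamic graphs}

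\begin{definition}\label{def:formigram}
A \emph{formigram} over $Z$ is a map $\theta$ from $\R$ to the subpartitions of $Z$ with two properties.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item For some set $C$ as above, $\theta$ is constant on each gap, and its value on a gap is $\le$ its value at either endpoint.
\item For each $x\in Z$, the times at which $x$ is \emph{alive}, meaning that it lies in a block, form a nonempty closed interval $I_x$. This is the \emph{lifespan} of $x$, and it may be unbounded.
\end{enumerate}
The formigram is \emph{saturated} if all lifespans are equal, and \emph{full} if they all equal $\R$.
\end{definition}

A \emph{dynamic graph} over $Z$ is defined in the same way, with graphs on subsets of $Z$, ordered by inclusion, in place of subpartitions. Each vertex that is present counts as adjacent to itself. Taking connected components at each time turns a dynamic graph into a formigram.

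The zigzag module $V$ of $\theta$ assigns to a cell $\sigma$ the vector space with basis $\theta(\sigma)$. Its maps send a block to the block containing it. Its barcode is $\barc(\theta)$, and does not depend on the choice of $C$. For any nonempty interval $I\subset\R$ we put
\[
\theta(I)=\bigvee_{t\in I}\theta(t),
\]
and we drop the outer parentheses in expressions such as $\theta[s,t]$ and $\theta(s,t]$.

\subsection{Counting bars}

We say that a bar \emph{survives over} $I$ if it meets $I$ and has no open endpoint in $I$.

\begin{lemma}\label{lem:count}
Let $I\subset I'$ be nonempty intervals. The number of blocks of $\theta(I')$ containing a point alive at some time in $I$ equals the number of bars that survive over both $I$ and $I'$. In particular, $|\theta(I)|$ is the number of bars that survive over $I$.
\end{lemma}

\begin{proof}
Let $V(I)$ be the colimit of $V$ over the cells meeting $I$: take the direct sum of their vector spaces, and identify each vector with its images. We compute the rank of $V(I)\to V(I')$ in two ways.

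First, two blocks sharing a point $x$ are identified in $V(I)$, because $x$ is alive on all cells between them. Conversely, each defining relation identifies two nested blocks. So $V(I)$ has basis $\theta(I)$, and the map to $V(I')$ sends a block to the block containing it. Its rank is the first number in the statement.

Second, colimits commute with direct sums. A bar contributes one generator for each of its cells that meets $I$, and these generators are all identified. They are identified with zero exactly when $I$ contains an open endpoint of the bar. So a bar contributes $\F$ if it survives over $I$, and zero otherwise. When it survives over both intervals, the induced map $\F\to\F$ is the identity. Hence the rank is also the second number.
\end{proof}

\begin{corollary}\label{cor:saturated}
Let $\theta$ be saturated, with lifespan $K$. For every nonempty interval $I\subset K$, the number of bars containing $I$ is $|\theta(I)|$. If $\theta$ is full, every bar is an open interval.
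\end{corollary}

\begin{proof}
All bars lie in $K$, and the maps of $V$ between cells in $K$ are surjective. So a bar can contain its left (right) endpoint only if that is also the left (right) endpoint of $K$. It follows that a bar survives over $I\subset K$ exactly when it contains $I$.
\end{proof}

\section{Interleavings and the stability of barcodes}\label{sec:stab}

In this section we prove \eqref{eq:main}. Section \ref{sec:full} contains the main argument, and Section \ref{sec:general} removes the assumption on lifespans made there.

\subsection{Interleaving distances}

\begin{definition}
Formigrams $\theta,\theta'$ over $Z$ are \emph{$\eps$-interleaved} if, for every $t\in\R$,
\[
\theta(t)\le\theta'[t-\eps,t+\eps]\qquad\text{and}\qquad \theta'(t)\le\theta[t-\eps,t+\eps].
\]
\end{definition}

In that case, the two lifespans $I_x,I'_x$ of any point have corresponding endpoints within $\eps$.

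A \emph{tripod} between $X$ and $Y$ is a pair of surjections $\varphi_X:Z\to X$ and $\varphi_Y:Z\to Y$. Replacing $Z$ by its image in $X\times Y$ shows that nothing is lost by taking $Z$ finite. The pullback $\varphi_X^*\theta_X$ of a formigram $\theta_X$ over $X$ replaces each block by its preimage. Pulling back commutes with joins and does not change the zigzag module. The distances of \cite{KM} are the following.
\begin{itemize}[leftmargin=*,itemsep=0pt]
\item $\dF(\theta_X,\theta_Y)$ is the infimum of those $\eps$ for which some tripod makes $\varphi_X^*\theta_X$ and $\varphi_Y^*\theta_Y$ $\eps$-interleaved.
\item $\dG(\G_X,\G_Y)$ is the infimum of those $\eps$ for which some tripod has the following property, and also the one with $X$ and $Y$ exchanged. Whenever $\varphi_X(z),\varphi_X(z')$ are adjacent at time $t$, the points $\varphi_Y(z),\varphi_Y(z')$ are adjacent at some time in $[t-\eps,t+\eps]$. The case $z=z'$ is included.
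\end{itemize}

\begin{theorem}\label{thm:main}
Let $\theta,\theta'$ be $\eps$-interleaved formigrams. There is a matching between $\barc(\theta)$ and $\barc(\theta')$ that preserves types, moves endpoints by at most $\eps$, and matches every bar longer than $4\eps$.
\end{theorem}

\begin{corollary}\label{cor:main}
The first inequality in \eqref{eq:main} holds for all formigrams, and the second holds for the formigrams of all dynamic graphs.
\end{corollary}

\begin{proof}
For the first inequality, apply Theorem \ref{thm:main} to the pullbacks. For the second, take a tripod as in the definition of $\dG$, and let $z,z'$ lie in one block of $\varphi_X^*\theta_X(t)$. Their images are joined by a walk of positive length in $\G_X(t)$, which lifts to a sequence $z=z_0,\dots,z_n=z'$. Consecutive points $\varphi_Y(z_i)$ are adjacent at some time in $[t-\eps,t+\eps]$. So $z,z'$ lie in one block of $\varphi_Y^*\theta_Y[t-\eps,t+\eps]$. By symmetry, the pullbacks are $\eps$-interleaved.
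\end{proof}

\subsection{Full formigrams}\label{sec:full}

The proof of Theorem \ref{thm:main} rests on a comparison in which left endpoints do not move.

\begin{lemma}\label{lem:onesided}
Let $\theta,\psi$ be full formigrams over $Z$, let $\delta\ge0$, and suppose that
\[
\theta(t)\le\psi(t)\le\theta[t,t+\delta]\qquad\text{for all }t.
\]
Then there is an injection from the bars of $\psi$ longer than $\delta$ to the bars of $\theta$ that sends each $(b,e)$ to some $(b,d)$ with $e\le d\le e+\delta$. Its image contains every bar of $\theta$ longer than $2\delta$.
\end{lemma}

\begin{proof}
Fix $b\in[-\infty,\infty)$. Let $d_1\ge d_2\ge\cdots$ and $e_1\ge e_2\ge\cdots$ list the right endpoints of the bars of $\theta$ and of $\psi$, respectively, with left endpoint $b$. Each list has at most $|Z|$ entries. Let $D(t)$ and $E(t)$ be the numbers of entries greater than $t$ in the two lists. We claim that
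\begin{equation}\label{eq:sandwich}
D(t+\delta)\le E(t)\le D(t)\qquad\text{for all real }t>b+\delta.
\end{equation}
The hypothesis gives
\[
\theta(b,t]\ \le\ \psi(b,t]\ \le\ \theta(b,t+\delta].
\]
If $b=-\infty$, counting the blocks of these three partitions gives \eqref{eq:sandwich}, by Corollary \ref{cor:saturated}.

If $b$ is finite, put $g(Q)=|Q|-|Q\vee\theta(b)|$. We are counting bars that contain $(b,t]$ but not $[b,t]$, so the same corollary gives
\[
D(t)=g\bigl(\theta(b,t]\bigr),\qquad E(t)=\bigl|\psi(b,t]\bigr|-\bigl|\psi(b,t]\vee\psi(b)\bigr|.
\]
In the last join we may replace $\psi(b)$ by $\theta(b)$, because
\[
\theta(b)\le\psi(b)\le\theta[b,b+\delta]\le\theta(b)\vee\psi(b,t].
\]
Thus $E(t)=g(\psi(b,t])$. Applying $g$ to the three partitions above gives \eqref{eq:sandwich}, by Lemma \ref{lem:merge}.

By \eqref{eq:sandwich}, for real $t>b+\delta$ we have
\[
d_k>t+\delta\ \Longrightarrow\ e_k>t\ \Longrightarrow\ d_k>t,
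\]
where each inequality includes the assertion that the entry exists. Hence $e_k>b+\delta$ implies $e_k\le d_k\le e_k+\delta$, and $d_k>b+2\delta$ implies $e_k>b+\delta$. Send $(b,e_k)$ to $(b,d_k)$ whenever $e_k>b+\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for full formigrams]
Put $\eta(t)=\theta'(t+\eps)$ and $\psi(t)=\theta(t)\vee\eta(t)$. These are full formigrams, and the interleaving gives
\[
\theta(t)\le\psi(t)\le\theta[t,t+2\eps],\qquad \eta(t)\le\psi(t)\le\eta[t-2\eps,t].
\]
Apply Lemma \ref{lem:onesided} with $\delta=2\eps$ to $\theta,\psi$, and apply it with time reversed to $\eta,\psi$. Each bar $(b,e)$ of $\psi$ longer than $2\eps$ is sent to a bar $(b,d)$ of $\theta$ and to a bar $(a,e)$ of $\eta$, where
\[
e\le d\le e+2\eps,\qquad b-2\eps\le a\le b.
\]
Match $(b,d)$ with the bar $(a+\eps,e+\eps)$ of $\theta'$. Their endpoints are within $\eps$, so they also have the same type. Both maps are injective, and their images contain all bars longer than $4\eps$.
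\end{proof}

The next example shows that the constant $2$ in \eqref{eq:main} is optimal, even for full formigrams.

\begin{example}
Let $\theta,\theta'$ partition $\{x,y,z\}$ into singletons at all times, except that
\[
\theta(-2)=\theta'(-1)=\{xz\,|\,y\},\qquad \theta(0)=\{xy\,|\,z\},\qquad \theta(2)=\theta'(1)=\{x\,|\,yz\}.
\]
They are $1$-interleaved. By Corollary \ref{cor:saturated},
\begin{align*}
\barc(\theta)&=\{\R,\ (-\infty,-2),\ (-\infty,0),\ (0,\infty),\ (2,\infty),\ (-2,2)\},\\
\barc(\theta')&=\{\R,\ (-\infty,-1),\ (-\infty,1),\ (-1,\infty),\ (1,\infty)\}.
\end{align*}
The bar $(-2,2)$ has no bounded partner, so the bottleneck distance is $2$.
\end{example}

\subsection{Arbitrary lifespans}\label{sec:general}

Let $\bar\theta(t)$ be $\theta(t)$ together with a singleton for each point that is not alive at time $t$. Then $\bar\theta$ is a full formigram. If $\theta,\theta'$ are $\eps$-interleaved, so are $\bar\theta,\bar\theta'$.

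\begin{proof}[Proof of Theorem \ref{thm:main}]
We match each type separately.

\medskip\noindent\emph{Two open endpoints.}
The matching already constructed for $\bar\theta,\bar\theta'$ preserves types. So it suffices to show that each bounded open interval $(b,d)$ has the same multiplicity in $\barc(\theta)$ as in $\barc(\bar\theta)$. For a function $f$ of intervals, put
\[
\Delta f=f\bigl((b,d)\bigr)-f\bigl([b,d)\bigr)-f\bigl((b,d]\bigr)+f\bigl([b,d]\bigr).
\]
This vanishes if $f(I)$ depends on only one end of $I$. Let $f(I)$ be the indicator that a given bar $J$ survives over $I$.
\begin{itemize}[leftmargin=*,itemsep=0pt]
\item If $J$ has two open endpoints, $f(I)$ indicates that $I\subset J$. So $\Delta f=1$ if $J=(b,d)$, and $\Delta f=0$ otherwise.
\item If only the right endpoint of $J$ is open, $f(I)$ depends only on the right end of $I$. So $\Delta f=0$. The same holds with left and right exchanged.
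\item If $J$ has no open endpoint, $1-f(I)$ indicates that $J$ misses $I$. This is the sum of the indicators that $J$ lies to the left of $I$ and that it lies to the right, so $\Delta f=0$.
\end{itemize}
By Lemma \ref{lem:count}, the multiplicity of $(b,d)$ in $\barc(\theta)$ is therefore $\Delta|\theta(\cdot)|$, and likewise for $\bar\theta$. Now $|\bar\theta(I)|-|\theta(I)|$ counts the lifespans that miss $I$. As in the third case, $\Delta$ annihilates this count.

\medskip\noindent\emph{No open endpoint.}
These are the bars that survive over $\R$. The zigzag module of $\theta$ is the direct sum of the modules of its restrictions to the blocks $B$ of $\theta(\R)$. By Lemma \ref{lem:count}, each restriction has exactly one such bar. Taking $I=\{t\}$ and $I'=\R$ in that lemma shows that the bar is $\bigcup_{x\in B}I_x$. The interleaving gives $\theta(\R)=\theta'(\R)$, so we can match this bar with $\bigcup_{x\in B}I'_x$.

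\medskip\noindent\emph{One open endpoint.}
By reversing time, it suffices to treat the bars $[b,d)$ with $-\infty\le b<d<\infty$, where $[-\infty,d)$ means $(-\infty,d)$. Put $\beta(x)=\inf I_x$ and $\mu(t)=\bar\theta(-\infty,t]$. The partitions $\mu(t)$ increase with $t$, and are right-continuous by Definition \ref{def:formigram}(i).

Order $Z$ totally so that $\beta$ is nondecreasing. Define $d(x)\in[-\infty,\infty]$ by requiring that $x$ is first in its block of $\mu(t)$ exactly when $t<d(x)$. Let $L(\beta,\mu)$ be the list of pairs $(\beta(x),d(x))$ with $d(x)<\infty$.

For real $s\le t$, apply Lemma \ref{lem:count} to $(-\infty,s]\subset(-\infty,t]$, and count each block by its first element. This gives
\[
\#\{x:\beta(x)\le s,\ t<d(x)\}=\#\{\text{bars }[b,d):b\le s,\ t<d<\infty\}+c(s),
\]
where $c(s)$ counts the bars that meet $(-\infty,s]$ and have no open endpoint. Letting $t\to\infty$ shows that $c(s)$ also counts the points with $\beta(x)\le s$ and $d(x)=\infty$. Cancel this term and take differences in $s$ and $t$. We find that the bars of the present type are exactly the pairs $(b,d)$ in $L(\beta,\mu)$ with $b<d$.

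Define $\beta',\mu'$ from $\theta'$ in the same way. We compare the two lists through $L(\beta,\mu')$.
\begin{itemize}[leftmargin=*,itemsep=0pt]
\item Replace $\mu$ by $\mu'$, keeping the order on $Z$. Since $\mu(t)\le\mu'(t+\eps)$ and $\mu'(t)\le\mu(t+\eps)$, each $d(x)$ moves by at most $\eps$.
\item Build $\mu'$ from singletons by a fixed sequence of merges of two blocks, at times in $[-\infty,\infty)$. When $A$ and $B$ merge at time $\tau$, the later of their two first elements ceases to be first. So the list has one pair
\[
\bigl(\max\{\textstyle\min_A\beta,\ \min_B\beta\},\ \tau\bigr)
\]
for each merge. Replacing $\beta$ by $\beta'$ moves its first coordinate by at most $\eps$.
\end{itemize}
We obtain a bijection from $L(\beta,\mu)$ to $L(\beta',\mu')$ that moves each coordinate by at most $\eps$. A bar whose partner is not a bar has length at most $2\eps$, and we leave it unmatched.
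\end{proof}

\section{M\"obius inversion and the two diagrams}\label{sec:mobius}

In this section we prove the main results of \cite[Section 6]{KM}. For a nonempty interval $I$, let $\theta^\wedge(I)=\bigwedge_{t\in I}\theta(t)$. Let $\theta^\diamond(I)$ be the restriction of $\theta(I)$ to the points alive throughout $I$.

\subsection{Maximal group diagrams and persistence clustergrams}

As in \cite{KM}, assume here that all lifespans are bounded. Let $I$ range over the bounded intervals that are unions of cells. Write $I^-$, $I^+$ and $I^\pm$ for $I$ extended by one cell to the left, to the right, and on both sides. For a function $f$ with values in an abelian group, put
\[
\partial f(I)=f(I)-f(I^-)-f(I^+)+f(I^\pm).
\]
If $f$ has finite support, telescoping in both ends shows that $\partial f$ is the unique finitely supported function with
\begin{equation}\label{eq:mobius}
f(I)=\sum_{J\supset I}\partial f(J).
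\end{equation}

Identify a subpartition with the formal sum of its blocks. The \emph{maximal group diagram} assigns to $I$ the join of the sets with nonzero coefficient in $\partial\theta^\wedge(I)$. The \emph{persistence clustergram} is $\partial\theta^\diamond$. Its \emph{silhouette} assigns to $I$ the sum of the coefficients of $\partial\theta^\diamond(I)$.

A nonempty set $G$ is a \emph{group} over an interval if it lies in one block at every time in that interval. It is a \emph{maximal group} there if neither the set nor the interval can be enlarged \cite{Buchin}.

\begin{theorem}[{\cite[Theorems 6.17, 6.30, Remarks 6.20, 6.28]{KM}}]\label{thm:mobius}
\leavevmode
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item The blocks of the maximal group diagram at $I$ are exactly the maximal groups over $I$.
\item Each of the two diagrams determines $\theta$.
\item If $\theta$ is saturated, the silhouette of its persistence clustergram is $\barc(\theta)$.
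\end{enumerate}
\end{theorem}

The arguments for (i) and (ii) are essentially those of \cite{KM}. Part (iii) is deduced there from a theorem on generalized rank invariants \cite{KMrank}, which Corollary \ref{cor:saturated} replaces.

\begin{proof}
(i) For a block $G$ of $\theta^\wedge(I)$, let $P^-$ and $P^+$ be the restrictions of $\theta^\wedge(I^-)$ and $\theta^\wedge(I^+)$ to $G$. The maximal groups over $I$ are the blocks $G$ for which neither restriction is $\{G\}$. Moreover,
\[
\partial\theta^\wedge(I)=\sum_{G\in\theta^\wedge(I)}\bigl(\{G\}-P^--P^++P^-\wedge P^+\bigr).
\]
A summand vanishes if $P^-$ or $P^+$ is $\{G\}$. Otherwise it consists of $G$, with coefficient one, and proper subsets of $G$. Taking the join proves (i).

(ii) Every block of $\theta(t)$ is a maximal group over some interval containing $t$, and every group over such an interval lies in a block of $\theta(t)$. So $\theta(t)$ is the join of these maximal groups. For the clustergram, apply \eqref{eq:mobius} to a single cell $\sigma$, where $\theta^\diamond(\sigma)=\theta(\sigma)$.

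(iii) The number of bars containing $I$ is $|\theta^\diamond(I)|$. Inside the common lifespan this is Corollary \ref{cor:saturated}, and otherwise both numbers are zero. By \eqref{eq:mobius}, the multiplicities of the bars are given by $\partial|\theta^\diamond|$, which is the silhouette.
\end{proof}

\subsection{Stability of cluster counts}

For a compact interval $I=[s,t]$, put $I^\eps=[s-\eps,t+\eps]$. The \emph{erosion distance} $\dE(f,g)$ of \cite{Patel} is the infimum of those $\eps$ with $f(I^\eps)\le g(I)$ and $g(I^\eps)\le f(I)$ for all such $I$.

\begin{theorem}[{\cite[Theorem 6.35]{KM}}]\label{thm:erosion}
All formigrams satisfy $\dE(|\theta_X^\diamond|,|\theta_Y^\diamond|)\le\dF(\theta_X,\theta_Y)$.
\end{theorem}

\begin{proof}
Pulling back does not change these counts, so let $\theta,\theta'$ be $\eps$-interleaved. Choose one point from each block of $\theta^\diamond(I^\eps)$. The chosen points are alive in $\theta'$ throughout $I$. They lie in different blocks of $\theta'(I)$, because $\theta'(I)\le\theta(I^\eps)$. Hence $|\theta^\diamond(I^\eps)|\le|(\theta')^\diamond(I)|$, and the other inequality is symmetric.
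\end{proof}

\section{Application to dynamic metric spaces}\label{sec:dms}

In this section we deduce stability for moving points. Only the full case of Theorem \ref{thm:main} is needed.

A \emph{dynamic metric space} $\gamma_X$ is a family of pseudometrics $d_X(t)$ on $X$ that is continuous in $t\in\R$. It is \emph{tame} if every level set of every function $t\mapsto d_X(t)(x,x')$ has finitely many components in each bounded interval. The distance $\dM(\gamma_X,\gamma_Y)$ is the infimum of those $\eps$ for which some tripod satisfies
\begin{equation}\label{eq:dms}
\min_{|s-t|\le\eps}d_Y(s)\bigl(\varphi_Y(z),\varphi_Y(z')\bigr)\le d_X(t)\bigl(\varphi_X(z),\varphi_X(z')\bigr)
\end{equation}
for all $t,z,z'$, together with the same condition with $X$ and $Y$ exchanged.

Fix a scale $r\ge0$, and let $\G_X(t)$ join the points of $X$ at distance at most $r$ at time $t$. If $\gamma_X$ is tame, this is a dynamic graph. Indeed, it can change only on the boundaries of the level sets at height $r$, which form a locally finite set, and an edge absent at one time is absent at nearby times. Its formigram $\theta_X$ is full.

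\begin{theorem}[{\cite[Theorem 7.14]{KM}}]\label{thm:dms}
For tame dynamic metric spaces $\gamma_X,\gamma_Y$ and every scale $r\ge0$,
\[
\dB\bigl(\barc(\theta_X),\barc(\theta_Y)\bigr)\le2\,\dM(\gamma_X,\gamma_Y).
\]
\end{theorem}

\begin{proof}
If the right side of \eqref{eq:dms} is at most $r$, so is the left side. Hence $\dG(\G_X,\G_Y)\le\dM(\gamma_X,\gamma_Y)$, and Corollary \ref{cor:main} applies.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The stability of clustering barcodes follows from counting blocks and sorting bars. The argument uses the fact that, after pulling back along a tripod, both formigrams take values in one lattice, where their join can be formed. An abstract interleaving of Reeb graphs or zigzag modules does not come with such a lattice, and we do not reprove the more general theorems of \cite{BL,Bjerkevik}. It would be interesting to find the right replacement for $\psi$ in that setting.

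\end{document}
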